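\documentclass[11pt, letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbf{R}}
\renewcommand{\k}{\mathbf{k}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\x}{\mathbf{x}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\conv}{conv}

\title{Polymatroidal Tilings and White's Conjecture for Induced Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
White conjectured that the toric ideal of a matroid is generated by quadrics, and Herzog and Hibi extended the conjecture to polymatroids. We show that quadratic generation is preserved by intersections with boxes, by merging coordinates and by Minkowski sums. Hence the matroids that satisfy the conjecture are closed under union, truncation, principal extension and induction through bipartite graphs. We deduce the conjecture for the union of two or more copies of an arbitrary matroid. No representability is assumed.
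\end{abstract}

\maketitle

A vector subspace $W$ of a direct sum $\bigoplus_{v\in H}U_v$ determines a polymatroid. Amini and Esteves \cite{AE} attach tilings by such polymatroids to degenerations of linear series, and Esteves and de Leon \cite{EdL} use these tilings to compute the Chow class of a linked projective space. Each tile is the polytope of a toric variety, the closure in the Grassmannian of the orbit of $W$ under $(\k^*)^H$. What are the equations of this variety?

The question makes sense for every polymatroid $P\subseteq\Z^H$, whether or not it comes from a vector space. The \textit{toric ideal} of $P$ is the kernel of
$$\k[y_x\,\vert\, x\in P]\longrightarrow \k[s,t_v^{\pm1}\,\vert\, v\in H],\qquad y_x\longmapsto st^x.$$
We call $P$ \textit{quadratic} if this ideal is generated by quadrics, and we use the same word for a matroid, viewed as the set of indicator vectors of its bases. White \cite{White} conjectured in 1980 that every matroid is quadratic. Herzog and Hibi \cite{HH} raised the same question for polymatroids.

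Two stronger forms of the conjecture were disproved in 2026. Larson \cite{Larson} showed that the binomials given by symmetric exchanges need not generate the ideal. Also, the ideal need not have a quadratic Gr\"obner basis; see \cite{BCLLM,DFMR}. Quadratic generation is known for graphic matroids \cite{Blasiak}, strongly base orderable matroids \cite{LM}, paving matroids \cite{YY} and matroids of small rank \cite{Kashiwabara,Ercan}, among others, and it always holds up to saturation \cite{LM}.

Less is known about the behavior of the conjecture under the standard constructions. Minors, duals and direct sums are easy. Shibata \cite{Shibata} treated series and parallel connections and $2$-sums, and Han, Micha\l{}ek and Weigert \cite{HMW} treated matroids that differ by one basis. Conca \cite{Conca} treated Minkowski sums of simplices, and Nicklasson those of polymatroids with the strong exchange property. In this paper, we prove closure results for arbitrary polymatroids.

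\vspace{0.15cm}
\noindent\textbf{Theorems \ref{thm:box} and \ref{thm:tiling}.} \textit{Let $P$ and $Q$ be quadratic polymatroids in $\Z^H$. Then each nonempty intersection of $P$ with a box, each polymatroid obtained from $P$ by merging coordinates, and the Minkowski sum $P+Q$ are quadratic.}

\vspace{0.15cm}
\noindent\textbf{Theorem \ref{thm:induced}.} \textit{Each matroid induced from a quadratic polymatroid through a bipartite graph is quadratic. In particular, quadratic matroids are closed under union, principal extension and truncation. A polymatroid is quadratic if and only if its natural matroid is.}

\vspace{0.15cm}
\noindent\textbf{Theorem \ref{thm:union}.} \textit{Let $M$ be any matroid and $k\geq 2$. Then the union of $k$ copies of $M$ is quadratic.}
\vspace{0.15cm}

These results do not settle White's conjecture. The operations above make a matroid more generic, and we have no way to pass from a generic matroid to an arbitrary specialization of it. We make no claim about generation by symmetric exchanges either.

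The paper is organized as follows.

In Section \ref{section:1}, we recall the facts about polymatroids that we need, and restate quadratic generation as the connectivity of a graph of multisets.

In Section \ref{section:2}, we prove two statements about the augmenting paths of the matroid partition algorithm. The first, Lemma \ref{lem:two}, says that after repartitioning pairs of bases we can find an augmenting path that meets only two of the bases. For three or more bases, it implies the common basis property conjectured by Laso\'n \cite{Lason}. The second, Lemma \ref{lem:modular}, is an identity of ranks forced by the circuits that occur along such paths.

In Section \ref{section:3}, we treat boxes. The core of that section is Lemma \ref{lem:key}. It allows us to push a sequence of quadratic relations that leaves a box back into it, because an obstruction would violate submodularity.

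In Section \ref{section:4}, we show that quadratic generation can be checked on the tiles of any tiling induced by merging coordinates, such as a fine regular mixed subdivision of a Minkowski sum. Section \ref{section:5} contains the applications to matroids.

Finally, here is what the operations mean in the setting of \cite{AE,EdL}. Minkowski sum corresponds to the direct sum of two subspaces, and merging coordinates to grouping the summands $U_v$. The inequality $x(v)\leq c$ corresponds to replacing $U_v$ by a general quotient of dimension $c$. We do not use vector spaces in the proofs.

\section{Polymatroids and moves.}\label{section:1}

The material in the first two subsections is standard; see \cite{Fujishige}, \cite[Ch.\,4]{Murota} and \cite[Ch.\,42--46]{Schrijver}.

\subsection{Polymatroids.}\label{subsection:1.1}
Let $H$ be a finite set. For $x\in\R^H$ and $I\subseteq H$, put $x(I):=\sum_{v\in I}x(v)$. Denote the standard basis by $(\e_v)_{v\in H}$. A \textit{polymatroid} is a set of the form
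$$P=\lbrace x\in\Z^H\,\vert\, x(I)\leq\rho(I)\text{ for each }I\subseteq H,\text{ and }x(H)=\rho(H)\rbrace,$$
where $\rho\colon 2^H\to\Z$ is submodular and $\rho(\emptyset)=0$. The same conditions on real vectors define $\conv(P)$. A \textit{face} of $P$ is the set of integer points of a face of $\conv(P)$. A \textit{box} is a product of intervals of $\Z$. A map $\pi\colon H\to H'$ induces a linear map $\pi\colon\R^H\to\R^{H'}$ sending $\e_v$ to $\e_{\pi(v)}$, and we say that $\pi(P)$ is obtained from $P$ by \textit{merging coordinates}. We will use the following facts.

\begin{enumerate}
\item[(P1)] Polymatroids are closed under translation, negation, products, faces, nonempty intersections with boxes, merging and Minkowski sums. The $d$-fold sum $dP:=P+\cdots+P$ is the set of all integer points of $d\conv(P)$.
\item[(P2)] If $x,y\in P$ and $x(u)>y(u)$, then there is $v$ with $x(v)<y(v)$ such that $x-\e_u+\e_v$ and $y+\e_u-\e_v$ are in $P$.
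\item[(P3)] For each face $F$ there is a partition $H=H_1\sqcup\cdots\sqcup H_m$ such that $F=F_1\times\cdots\times F_m$, where $F_i\subseteq\Z^{H_i}$ is a polymatroid of dimension $|H_i|-1$.
\end{enumerate}

We call the $H_i$ the \textit{blocks} of $F$. A \textit{step} for $F$ is a vector whose restriction to each block is either zero or of the form $\e_u-\e_v$.

\subsection{Matroids.}\label{subsection:1.2}
We write $A+e$ and $A-e$ for adding an element to a set and removing it. If $B$ is a basis of a matroid and $e\notin B$, we denote by $C(e,B)$ the unique circuit in $B+e$. We will use the multiple exchange property of Greene \cite{Greene}: if $B$ and $B'$ are disjoint bases and $A\subseteq B$, then there is $U\subseteq B'$ such that $(B-A)\cup U$ and $(B'-U)\cup A$ are bases.

Assume $P\subseteq\Z^H_{\geq0}$, so that $\rho$ is nondecreasing. Let $\pi\colon E\to H$ be a surjection of finite sets. Then
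$$\pi^*P:=\lbrace x\in\Z^E_{\geq 0}\,\vert\,\pi(x)\in P\rbrace$$
is a polymatroid. If $|\pi^{-1}(v)|\geq\rho(v)$ for each $v$, then the $0/1$ points of $\pi^*P$ are the bases of a matroid on $E$, which we call a \textit{natural matroid} of $P$. Its rank function is
\begin{equation}\label{eq:rank}
r(S)=\min_{I\subseteq H}\big(\rho(I)+|S-\pi^{-1}(I)|\big).
\end{equation}
We say that $S\subseteq E$ \textit{represents} the vector $\sum_{e\in S}\e_{\pi(e)}$.

\subsection{Moves.}\label{subsection:1.3}
Let $\x=\lbrace x_1,\dots,x_d\rbrace$ be a multiset of points of $P$. A \textit{move} replaces two points of $\x$ by two points of $P$ with the same sum. The toric ideal is spanned by the binomials given by two multisets of the same size and sum. Thus $P$ is quadratic if and only if any two such multisets are connected by moves. In particular, the property does not depend on $\k$.

\begin{lem}\label{lem:easy}
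Quadratic polymatroids are closed under translation, negation, faces and products. If $P\subseteq\Z^H_{\geq 0}$ is quadratic and $\pi\colon E\to H$ is a surjection, then $\pi^*P$ is quadratic.
\end{lem}

\begin{proof}
Translation and negation are clear. If $d$ points of $P$ have their sum in $dF$ for a face $F$, then they all lie in $F$. This settles faces. As for products, a move in one factor is a move in the product, and so is interchanging the first components of two points. Hence we may transform each factor separately and then match the components as we wish.

Consider $\pi^*P$. Given $x,y\in\pi^*P$ and $x',y'\in P$ with $x'+y'=\pi(x+y)$, we can write $x+y$ as a sum of two nonnegative integer vectors with images $x'$ and $y'$. So each move in $P$ lifts. It remains to connect two sequences in $\pi^*P$ with the same sum and the same images, term by term. For each $v\in H$, their restrictions to $\pi^{-1}(v)$ are nonnegative integer matrices with the same row and column sums. Such matrices are connected, through nonnegative matrices, by changes supported on $2\times2$ submatrices, and each of these changes is a move.
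\end{proof}

\section{Augmenting paths.}\label{section:2}

\subsection{Exchange graphs.}\label{subsection:2.1}
Let $M_1,\dots,M_d$ be matroids on a set $N$. A \textit{coloring} is a partition
$$N=B_1\sqcup\cdots\sqcup B_d\sqcup\lbrace e\rbrace,$$
where $B_i$ is a basis of $M_i$. We call $e$ its \textit{spare}. The \textit{exchange graph} of the coloring has vertex set $N$. It has an arrow $y\to z$ \textit{of color $i$} when $y\notin B_i$ and $z\in C(y,B_i)-y$, the circuit being taken in $M_i$. Equivalently, $z\in B_i$, $y\neq z$ and $y\notin\cl_{M_i}(B_i-z)$. The \textit{distance} of an element is the length of a shortest path from $e$ to it, possibly infinite.

We recall the basic property of the matroid partition algorithm of Edmonds; see \cite[\S42.3]{Schrijver}.
\begin{enumerate}
\item[(E)] An element $f$ is the spare of some coloring if and only if it has finite distance. In this case, such a coloring is obtained from a shortest path from $e$ to $f$ by replacing $z$ with $y$ in $B_i$, for each arrow $y\to z$ of color $i$ on the path.
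\end{enumerate}

\subsection{Paths with two colors.}\label{subsection:2.2}
In this subsection all the $M_i$ are equal to a single matroid $M$, and $d\geq 2$. A \textit{recoloring} replaces two of the bases by two disjoint bases with the same union.

\begin{lem}\label{lem:two}
Consider a coloring with spare $e$, and let $f\neq e$ be an element at finite distance. After a sequence of recolorings, there is a path from $e$ to $f$ that uses at most two colors.
\end{lem}

\begin{proof}
Consider all the colorings that can be reached by recolorings, and all the paths from $e$ to $f$ in their exchange graphs. Among the paths of minimum length, choose one, say $e=y_0\to\cdots\to y_m=f$, whose longest initial segment with at most two colors is as long as possible. Let $B_1,\dots,B_d$ be the corresponding bases and $t$ the number of arrows in that segment. Note that $y_s$ has distance $s$.

Assume by contradiction that $t<m$. Then the segment has exactly two colors. Let $j$ be the color of its last arrow and $i$ the other color. The arrow $y_t\to y_{t+1}$ has a third color $k$.

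Let $A$ be the set of elements of $B_i$ at distance at most $t-1$. By the multiple exchange property, there is $U\subseteq B_k$ such that
$$B_i':=(B_i-A)\cup U\quad\text{and}\quad B_k':=(B_k-U)\cup A$$
are bases. Let $z\in B_k$ have distance at least $t+1$. There is no arrow from $A$ to $z$, so $A\subseteq\cl(B_k-z)$. Since $B'_k$ spans $M$, it follows that
\begin{equation}\label{eq:k}
z\in B_k'\quad\text{and}\quad\cl(B_k'-z)=\cl(B_k-z).
\end{equation}
In particular, the elements of $U$ have distance at most $t$. Now let $z\in B_i$ have distance at least $t+2$. Then $z\notin A$, and there is no arrow from $U$ to $z$. Hence
\begin{equation}\label{eq:i}
z\in B_i'\quad\text{and}\quad\cl(B_i'-z)=\cl(B_i-z).
\end{equation}

Replace $B_i$ and $B_k$ by $B_i'$ and $B_k'$. We claim that each $y_{s-1}\to y_s$ is still an arrow. This is clear if its color is neither $i$ nor $k$. If its color is $k$, then $s\geq t+1$, and it keeps its color by \eqref{eq:k}. If its color is $i$, then $s\geq t+2$ or $s\leq t-1$. In the first case it keeps its color by \eqref{eq:i}. In the second case,
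$$C(y_{s-1},B_i)\subseteq A+y_{s-1}\subseteq B_k'+y_{s-1},$$
so it becomes an arrow of color $k$.

Thus the path survives, and its first $t+1$ arrows now have colors $j$ and $k$. This contradicts the choice of $t$.
\end{proof}

\begin{prop}\label{prop:link}
Let $F$ be a face of a polymatroid $P$, and $z$ a step for $F$. Let $\x$ be a multiset of $d\geq2$ points of $P$ with sum $b$. Assume that $b$ and $b+z$ lie in $dF$. Then $\x$ is connected by moves to a multiset $\lbrace x_1,\dots,x_d\rbrace$ such that $x_1+x_2+z\in 2F$.
\end{prop}

\begin{proof}
The points of $\x$ lie in $F$. By (P3), we may work in each block separately: a move in one block is a move in $F$, and the components in one block can be permuted among the points by moves. So we may assume that $F=P$ and $z=\e_u-\e_v$ with $u\neq v$. After a translation, $P\subseteq\Z^H_{\geq 0}$.

Take a natural matroid of $P$ with sufficiently large fibers, and represent the points of $\x$ by disjoint bases $B_1,\dots,B_d$. Choose $e\in\pi^{-1}(u)$ outside their union. Since $b+z\geq 0$, we can also choose $f\in\pi^{-1}(v)$ inside their union. Put $N:=\bigcup B_i+e$. The set $N-f$ represents $b+z\in dP$, so it is a disjoint union of $d$ bases. By (E), the element $f$ has finite distance.

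Recolorings induce moves. By Lemma \ref{lem:two}, we may thus assume that there is a path from $e$ to $f$ that uses only the colors $1$ and $2$. It is contained in $(B_1\cup B_2)+e$. Applying (E) to this set, we get that $(B_1\cup B_2)+e-f$ is a disjoint union of two bases, as required.
\end{proof}

\subsection{Circuits of colorings.}\label{subsection:2.3}
Now let $M_1$ and $M_2$ be any two matroids on $N$ that admit a coloring, and let $r_1$ be the rank function of $M_1$. Denote by $Z$ the set of spares of all colorings. The \textit{circuit of a coloring} $(B_1,B_2,e)$ is the circuit $C(e,B_1)$ of $M_1$. Each of its elements is the spare of a coloring with the same $B_2$, so it is contained in $Z$.

\begin{lem}\label{lem:modular}
Let $Z=A\cup A'$. Assume that the circuit of each coloring is contained in $A$ or in $A'$. Then
$$r_1(A)+r_1(A')=r_1(Z)+r_1(A\cap A').$$
\end{lem}

\begin{proof}
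Fix a coloring $(B_1,B_2,e)$. By (E), the elements of $Z$ are those at finite distance. List the elements $z_1,\dots,z_m$ of $Z-B_1$ in order of nondecreasing distance. For $0\leq k\leq m$, put $Z_k:=(Z\cap B_1)\cup\lbrace z_1,\dots,z_k\rbrace$ and
$$\epsilon_k:=r_1(A\cap Z_k)+r_1(A'\cap Z_k)-r_1(Z_k)-r_1(A\cap A'\cap Z_k).$$
We have $\epsilon_k\geq 0$ by submodularity, and $\epsilon_0=0$ because $Z_0$ is independent. It is enough to show that $\epsilon_k\leq\epsilon_{k-1}$.

Apply (E) to a shortest path from $e$ to $z_k$. We get a coloring with spare $z_k$ whose first basis is contained in $B_1\cup\lbrace z_1,\dots,z_{k-1}\rbrace$. Its circuit contains $z_k$ and lies in $Z$, hence in $Z_k$. By symmetry, we may assume that it lies in $A$. Then adding $z_k$ changes neither $r_1(A\cap Z_{k-1})$ nor $r_1(Z_{k-1})$.

If $z_k\notin A'$, the other two terms do not change either. If $z_k\in A'$, then $z_k$ is added both to $A'\cap Z_{k-1}$ and to its subset $A\cap A'\cap Z_{k-1}$. If it raises the rank of the first set, it also raises the rank of the second. Thus $\epsilon_k\leq\epsilon_{k-1}$.
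\end{proof}

\section{Polymatroids and boxes.}\label{section:3}

Let $P\subseteq\Z^H$ be a polymatroid and fix $\gamma\in H$. We call $x(\gamma)$ the \textit{level} of $x\in P$. Let $x,y\in P$ with $x(\gamma)>y(\gamma)$. A \textit{transfer} between $x$ and $y$ is a move that replaces them by
$$x-\e_\gamma+\e_u\quad\text{and}\quad y+\e_\gamma-\e_u$$
for some $u\neq\gamma$. A transfer exists by (P2).

\subsection{Triples.}\label{subsection:3.1}
The following lemma does not assume that $P$ is quadratic.

\begin{lem}\label{lem:key}
Let $x,y,w,y',w'\in P$. Assume that
$$y+w=y'+w',\qquad y(\gamma)=y'(\gamma)\qquad\text{and}\qquad |x(\gamma)-y(\gamma)|\geq 2.$$
Perform a transfer between the first two points in each of the triples $(x,y,w)$ and $(x,y',w')$. Then the resulting triples are connected by moves that do not change any of the three levels.
\end{lem}

\begin{proof}
Replacing $P$ by $-P$ if necessary, we may assume that $x(\gamma)\geq y(\gamma)+2$. After a translation, $P\subseteq\Z^H_{\geq0}$. Two transfers in the same triple give results that differ by one move, so we may choose the transfers. Put
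$$t:=y(\gamma)+1\quad\text{and}\quad s:=w(\gamma)=w'(\gamma).$$

Let $M$ be a natural matroid of $P$ on a set $E$ with sufficiently large fibers, let $r$ be its rank function, and put $\Gamma:=\pi^{-1}(\gamma)$. For $S\subseteq E-\Gamma$, define
$$q(S):=r(S\cup\Gamma)\quad\text{and}\quad\delta(S):=q(S)-r(S).$$
Then $q$ is submodular and $\delta$ is nonincreasing. Let $M_1$ be the matroid on $E-\Gamma$ obtained by contracting $t$ elements of $\Gamma$ and deleting the others. Define $M_2$ in the same way with $s$ in place of $t$. The polymatroid $P$ has points of levels $t$ and $s$. So the bases of $M_1$ (resp.\ $M_2$) are the sets that represent, away from the coordinate $\gamma$, the points of $P$ of level $t$ (resp.\ $s$). Splitting the minimum in \eqref{eq:rank} according to whether $\gamma\in I$, we see that the rank function of $M_1$ is
\begin{equation}\label{eq:higgs}
r_1(S)=\min\big(r(S),\,q(S)-t\big).
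\end{equation}

Choose disjoint subsets $X$ and $N$ of $E-\Gamma$ that represent $x$ and $y+w$ away from $\gamma$. Choose partitions $N=Y\sqcup W=Y'\sqcup W'$ whose parts represent $y,w,y',w'$ away from $\gamma$. Then $W$ and $W'$ are bases of $M_2$. The sets $Y$ and $Y'$ span $M_1$ and have one more element than a basis. Let $K\subseteq Y$ and $K'\subseteq Y'$ be the unique circuits of $M_1$ that they contain.

The sets $K$ and $K'$ are independent in $M$ and dependent in $M_1$. By \eqref{eq:higgs}, we have $\delta(K)<t$ and $\delta(K')<t$. Since $\delta$ is nonincreasing,
\begin{equation}\label{eq:large}
r_1(S)=q(S)-t\quad\text{if $S$ contains $K$ or $K'$.}
\end{equation}
On the other hand, $X$ is independent in $M$ and $X\cup\Gamma$ spans $M$, so $\delta(X)=x(\gamma)\geq t+1$. If $S\subseteq\cl_M(X)-\Gamma$, then $\delta(S)\geq\delta(S\cup X)=\delta(X)$. Hence
\begin{equation}\label{eq:small}
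r_1(S)\leq q(S)-t-1\quad\text{if }S\subseteq\cl_M(X)-\Gamma.
\end{equation}

Consider the colorings of $N$ with respect to the restrictions of $M_1$ and $M_2$. Both $K$ and $K'$ are circuits of colorings. Let $Z$ be the set of spares, and put $D:=Z-\cl_M(X)$. By \eqref{eq:large} and \eqref{eq:small}, both $K$ and $K'$ meet $D$.

Let $(B_1,B_2,z)$ be a coloring with $z\in D$. The set $X+z$ is independent in $M$, so elements of $\Gamma$ complete it to a basis. Thus $X+z$, $B_1$ and $B_2$ represent a triple of points of $P$, of levels $x(\gamma)-1$, $t$ and $s$, with sum $x+y+w$. Two colorings with the same spare give triples that differ by a move on the last two points. Call $z,z'\in D$ \textit{equivalent} if their triples are connected by moves that do not change the levels.

If $z,z'\in D$ lie in the circuit of the same coloring, then they are spares of colorings with the same $B_2$. The corresponding triples differ by a move on the first two points, so $z$ and $z'$ are equivalent. In particular, $K\cap D$ lies in a single equivalence class $D_1$, and $K'\cap D$ lies in a single class as well. For $z\in K\cap D$, the triple of the coloring $(Y-z,W,z)$ is obtained from $(x,y,w)$ by a transfer. The same holds for $K'$ and $(x,y',w')$. So we need only show that $K'\cap D\subseteq D_1$.

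Assume by contradiction that this fails. Put
$$A:=(Z-D)\cup D_1\quad\text{and}\quad A':=Z-D_1.$$
Then $K\subseteq A$ and $K'\subseteq A'$, whereas $A\cap A'\subseteq\cl_M(X)$. The circuit of each coloring is contained in $A$ or in $A'$. By Lemma \ref{lem:modular}, \eqref{eq:large} and \eqref{eq:small},
$$q(A)+q(A')-2t=r_1(Z)+r_1(A\cap A')\leq q(A\cup A')+q(A\cap A')-2t-1.$$
This contradicts the submodularity of $q$.
\end{proof}

\subsection{Balanced multisets.}\label{subsection:3.2}
The \textit{energy} of a multiset $\x=\lbrace x_1,\dots,x_d\rbrace$ of points of $P$ is $\sum x_i(\gamma)^2$. A pair of indices $\lbrace i,j\rbrace$ is \textit{unbalanced} if $|x_i(\gamma)-x_j(\gamma)|\geq 2$, and $\x$ is \textit{balanced} if it has no unbalanced pair. A transfer on an unbalanced pair lowers the energy, and no move on any other pair does. Among the multisets of a given size and sum, the balanced ones are exactly those of minimum energy.

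\begin{prop}\label{prop:balanced}
If two balanced multisets are connected by moves, then they are connected by moves through balanced multisets.
\end{prop}

\begin{proof}
Fix the size and the sum, and let $h$ be an integer greater than the minimum energy. Call two multisets of energy less than $h$ \textit{equivalent} if they are connected by moves through multisets of energy less than $h$.

Let $\x$ have energy $h$, and let $\lbrace i,j\rbrace$ be an unbalanced pair. Any two multisets of lower energy obtained from $\x$ by a move on $\lbrace i,j\rbrace$ differ by one move. Denote their equivalence class by $[\x;i,j]$.

We claim first that this class does not depend on the pair. For two disjoint pairs, it is enough to perform a transfer on both. So consider two unbalanced pairs $\lbrace i,j\rbrace$ and $\lbrace i,k\rbrace$.

Assume that the level of $x_i$ is greater than those of $x_j$ and $x_k$. Perform a transfer on $\lbrace i,j\rbrace$, replacing $x_i$ by $x_i-\e_\gamma+\e_u$. The level of this point is still greater than that of $x_k$. Perform next a transfer on $\lbrace i,k\rbrace$, replacing it by $x_i-2\e_\gamma+\e_u+\e_v$. The second transfer does not raise the energy. Applying (P2) to $x_i$ and $x_i-2\e_\gamma+\e_u+\e_v$ at the coordinate $\gamma$, we get $x_i-\e_\gamma+\e_v\in P$. So the two transfers can also be performed in the opposite order, and $[\x;i,j]=[\x;i,k]$.

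The case where the level of $x_i$ is smaller than the other two follows by passing to $-P$. If it lies between them, then $\lbrace j,k\rbrace$ is unbalanced, and the previous cases give $[\x;i,j]=[\x;j,k]=[\x;i,k]$. This proves the claim. Denote the class by $[\x]$.

We claim next that $[\x]=[\x']$ if $\x$ and $\x'$ both have energy $h$ and differ by a move, say on $\lbrace j,k\rbrace$. The move preserves the sum of the two levels and the sum of their squares. So we may index $\x'$ in such a way that no level changes. Choose an unbalanced pair. If it is $\lbrace j,k\rbrace$, then $\x$ and $\x'$ have a common neighbor of lower energy. If it is disjoint from $\lbrace j,k\rbrace$, then the same transfer in $\x$ and $\x'$ gives multisets of lower energy that differ by a move. If it meets $\lbrace j,k\rbrace$ in one index, then the claim is Lemma \ref{lem:key}.

Now take a sequence of moves between two balanced multisets whose greatest energy $h$ is not the minimum. By the two claims, the multisets just before and just after each maximal run of energy $h$ are equivalent. So we can replace the sequence by one whose greatest energy is less than $h$. The statement follows by induction.
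\end{proof}

\begin{thm}\label{thm:box}
Each nonempty intersection of a quadratic polymatroid with a box is quadratic.
\end{thm}

\begin{proof}
Treating one coordinate at a time, we need only consider $P':=\lbrace x\in P\,\vert\, a\leq x(\gamma)\leq c\rbrace$, where $P$ is quadratic and $a,c\in\Z$. Take two multisets in $P'$ of the same size and sum. A transfer between points of $P'$ gives points of $P'$, so we may assume that both multisets are balanced. By Proposition \ref{prop:balanced}, they are connected by moves through balanced multisets in $P$. All of these have the same levels, so they lie in $P'$.
\end{proof}

\section{Tilings induced by merging.}\label{section:4}

\subsection{Improving steps.}\label{subsection:4.1}
The following lemma is a form of the optimality criterion for weighted polymatroid intersection. We include a proof because we need the faces in the statement.

\begin{lem}\label{lem:step}
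Let $P,Q\subseteq\Z^H$ be polymatroids and $\ell$ a linear form on $\R^H$. Let $b\in P\cap Q$ be a point that does not minimize $\ell$ on $\conv(P)\cap\conv(Q)$. Then there are faces $F$ of $P$ and $G$ of $Q$, and a vector $z$ that is a step for both, such that $\ell(z)<0$ and $b,b+z\in F\cap G$.
\end{lem}

\begin{proof}
Consider the pairs of faces $F$ and $G$ containing $b$ such that $b$ does not minimize $\ell$ on $\conv(F)\cap\conv(G)$. Choose one with $\dim F+\dim G$ minimum. Let $V$ be the space of vectors that sum to zero on each block of $F$ and on each block of $G$. Let $C\subseteq V$ be the closed cone of vectors $z$ such that $b+\varepsilon z\in\conv(F)\cap\conv(G)$ for small $\varepsilon>0$.

If $z\in C$ and $\ell(z)<0$, then by minimality $b+\varepsilon z$ lies in the relative interiors of both $\conv(F)$ and $\conv(G)$. Thus $z$ is an interior point of $C$ in $V$. So $C\cap\lbrace\ell<0\rbrace$ is nonempty, open and closed in the half-space $V\cap\lbrace\ell<0\rbrace$, and therefore equal to it.

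Form the bipartite graph whose vertices are the blocks of $F$ and those of $G$, with an edge for each $v\in H$ joining the two blocks that contain $v$. Then $V$ is its cycle space, which is spanned by the cycles taken with alternating signs. Choose such a signed cycle $z$ with $\ell(z)<0$. It is a step for $F$ and for $G$, and it lies in $C$.

Let $\e_u-\e_v$ be a nonzero restriction of $z$ to a block of $F$. By (P3), we have $b+\varepsilon(\e_u-\e_v)\in\conv(F)$. So $b(I)<\rho(I)$ whenever $u\in I$ and $v\notin I$. Both sides are integers, whence $b+\e_u-\e_v\in F$. Using (P3) again, we get $b+z\in F$. The same argument gives $b+z\in G$.
\end{proof}

\subsection{Tilings.}\label{subsection:4.2}
Let $P\subseteq\Z^H$ be a polymatroid and $\pi\colon H\to H'$ a map. Let $\ell$ be a general linear form on $\R^H$, so that it has a unique minimizer on each fiber of $\conv(P)\to\conv(\pi(P))$. The set of these minimizers is a union of faces, which we call the \textit{lower faces}. The map $\pi$ is injective on each of them, and their images form a tiling of $\conv(\pi(P))$ by polymatroid polytopes; see \cite{BS}. We call it the \textit{tiling induced by $\pi$ and $\ell$}. For instance, the map $P\times Q\to P+Q$ merges coordinates, and the tilings it induces are the fine regular mixed subdivisions of $P+Q$.

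\begin{thm}\label{thm:tiling}
If all the tiles of the tiling induced by $\pi$ and $\ell$ are quadratic, then $\pi(P)$ is quadratic. In particular, quadratic polymatroids are closed under merging coordinates and under Minkowski sums.
\end{thm}

\begin{proof}
Fix $d\geq 2$ and $b'\in d\pi(P)$. Let $b^*$ be the minimizer of $\ell$ on $\conv(dP)\cap\pi^{-1}(b')$. Let $Q$ be the set of integer points of $\pi^{-1}(b')$ in a finite box containing $dP$. It is a polymatroid.

Take a multiset of $d$ points of $\pi(P)$ with sum $b'$, and lift it to a multiset in $P$, with sum $b$. Assume $b\neq b^*$. By Lemma \ref{lem:step} applied to $dP$ and $Q$, there are a face $F$ of $P$ and a step $z$ for $F$ such that
$$b,\,b+z\in dF,\qquad\pi(z)=0\qquad\text{and}\qquad\ell(z)<0.$$
By Proposition \ref{prop:link}, after moves we have $x_1+x_2+z=x_1'+x_2'$ for certain $x_1',x_2'\in P$. Moves in $P$ project to moves in $\pi(P)$. Since $\pi(z)=0$, so does the replacement of $x_1,x_2$ by $x_1',x_2'$. The new multiset has sum $b+z$, on which $\ell$ is smaller. As $dP$ is finite, repeating this we reach a multiset with sum $b^*$.

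All the multisets with sum $b^*$ lie in the smallest face $F^*$ whose convex hull contains $b^*/d$. This is a lower face, so $\pi$ identifies it with a tile. Hence $F^*$ is quadratic, and these multisets are connected by moves. This proves the first statement.

If $P$ is quadratic, then so are its faces by Lemma \ref{lem:easy}, and hence so are the tiles. The statement about sums follows, because products of quadratic polymatroids are quadratic.
\end{proof}

\subsection{Multiples.}\label{subsection:4.3}
The same descent gives a supply of quadratic polymatroids to which Theorem \ref{thm:box} can be applied.

\begin{lem}\label{lem:multiple}
Let $P$ be any polymatroid and $k\geq 2$. Then $kP$ is quadratic.
\end{lem}

\begin{proof}
We claim that two multisets of $d$ points of $P$ with the same sum $b$ are connected by replacements of at most three points at a time. This is clear for $d\leq 3$. Let $d\geq 4$. By induction, two such multisets are connected if they have a point in common.

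The points that occur in these multisets are those of $P\cap Q$, where $Q:=b-(d-1)P$. Let $\ell$ be a linear form that is injective on $P$, and $x^*$ its minimizer on $P\cap Q$. Let $x\in P\cap Q$ be another point, and let $z$ be the step at $x$ given by Lemma \ref{lem:step}. By Proposition \ref{prop:link}, the vectors $b-x$ and $b-x-z$ are the sums of two multisets of $d-1$ points that have $d-3\geq1$ points in common. So a multiset containing $x$ is connected to one containing $x+z$, and eventually to one containing $x^*$. This proves the claim.

Now, a multiset of $d\geq 2$ points of $kP$ can be written as a multiset of $kd$ points of $P$, divided into $d$ groups of size $k$. Interchanging two points in different groups is a move in $kP$, so we can change the division at will. In particular, we can put any three given points in the union of two groups. Replacing these three points is then a move in $kP$, and the statement follows from the claim.
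\end{proof}

\section{Induced matroids.}\label{section:5}

\begin{defn}
Let $P\subseteq\Z^H_{\geq0}$ be a polymatroid, and $G$ a finite bipartite graph with parts $E$ and $H$. Call $I\subseteq E$ independent if each $e\in I$ can be assigned a neighbor $\varphi(e)\in H$ in such a way that $\sum_{e\in I}\e_{\varphi(e)}\leq x$ for some $x\in P$. These are the independent sets of a matroid on $E$, the \textit{matroid induced from $P$ through $G$}.
\end{defn}

Here are two standard examples. The union $M_1\vee\cdots\vee M_k$ of matroids on $E$ is induced from their direct sum, by joining each element to its $k$ copies. The principal extension of a matroid along a flat is induced from the matroid, by joining each old element to itself and the new element to all the elements of the flat.

\begin{thm}\label{thm:induced}
Each matroid induced from a quadratic polymatroid through a bipartite graph is quadratic. In particular, quadratic matroids are closed under union, principal extension and truncation. A polymatroid $P\subseteq\Z^H_{\geq0}$ is quadratic if and only if any one of its natural matroids is.
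\end{thm}

\begin{proof}
Let $P$ be quadratic, and let $M$ be induced from $P$ through $G$. Let $A$ be the set of edges of $G$, and $\gamma$ a new symbol. Define
$$\pi\colon A\sqcup H\longrightarrow H\quad\text{and}\quad\sigma\colon A\sqcup H\longrightarrow E\sqcup\lbrace\gamma\rbrace$$
as follows. Each map sends an edge to its endpoint in the corresponding part. On $H$, the map $\pi$ is the identity and $\sigma$ is constant with value $\gamma$. By Lemma \ref{lem:easy} and Theorem \ref{thm:tiling}, the polymatroid $\sigma(\pi^*P)$ is quadratic.

Its points with all coordinates in $E$ at most $1$ are the vectors
$$\sum_{e\in I}\e_e+\big(\rho(H)-|I|\big)\e_\gamma,$$
for $I$ independent in $M$. The bases are singled out by fixing the coordinate $\gamma$. Thus $M$ is the intersection of $\sigma(\pi^*P)$ with a box, and it is quadratic by Theorem \ref{thm:box}.

The statements about unions and principal extensions follow, since direct sums are products. The truncation of a matroid of positive rank is obtained from its free extension, which is principal, by contracting the new element. It is thus a face of a quadratic matroid.

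Finally, a natural matroid of $P$ is the intersection of $\pi^*P$ with a box, for a surjection $\pi$ onto $H$, and merging along $\pi$ gives back $P$. The last statement follows from Lemma \ref{lem:easy} and Theorems \ref{thm:box} and \ref{thm:tiling}.
\end{proof}

\begin{thm}\label{thm:union}
Let $P\subseteq\Z^H_{\geq0}$ be any polymatroid and $k\geq 2$. Then each matroid induced from $kP$ is quadratic. In particular, the union of $k$ copies of any matroid is quadratic.
\end{thm}

\begin{proof}
The first statement follows from Lemma \ref{lem:multiple} and Theorem \ref{thm:induced}. If $P$ is a matroid, then the union of $k$ copies of it is induced from $kP$ by joining each element to itself.
\end{proof}

\begin{rem}
Start with the graphic, paving and strongly base orderable matroids, which are quadratic by \cite{Blasiak,YY,LM}, and with the matroids of Theorem \ref{thm:union}. By Lemma \ref{lem:easy} and Theorem \ref{thm:induced}, White's conjecture holds for every matroid obtained from them by any sequence of minors, duals, unions and inductions. Also, a counterexample with the least number of elements, if there is one, is neither a principal extension nor the dual of one.
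\end{rem}

\end{document}
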